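\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A symmetric form of the Berkovich--Uncu theorem]{A symmetric form of the Berkovich--Uncu partition theorem and its additive refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu showed that, on partitions into distinct parts, the numbers of odd-indexed and even-indexed odd parts are distributed like the numbers of parts congruent to $1$ and $3$ modulo $4$. We prove that the joint distribution of these two pairs is symmetric. The proof is an involution that exchanges the pairs and preserves two further statistics, and it works for every modulus. We also obtain an eight-variable transformation formula that contains Boulet's product for distinct parts. Finally, we determine all refinements of the theorem by additive statistics that depend quasi-polynomially on the index of a part and arbitrarily on its size. For every modulus there are exactly two maximal ones: the new symmetry and the one that comes from Boulet's product.
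\end{abstract}


\maketitle

\section{Introduction and Notation}\label{section1}

We write a partition as a weakly decreasing list $\pi=(\pi_1,\pi_2,\dots)$ of positive integers, padded with zeros when convenient, and we write $|\pi|$ for the sum of its parts. The \emph{index} of the part $\pi_h$ is $h$, and a part is odd-indexed or even-indexed according to the parity of $h$. A partition into distinct parts is called \emph{strict}. The symbol $\chi(\text{statement})$ is $1$ if the statement holds and $0$ if it does not.

Let $i$ and $j$ be the numbers of odd-indexed and even-indexed odd parts of a partition, and let $i'$ and $j'$ be its numbers of parts congruent to $1$ and $3$ modulo $4$. Our starting point is \cite[Theorem~1.1]{BU}.

\begin{theorem}[Berkovich, Uncu]\label{thmBU} For every $n\geq0$, the pairs $(i,j)$ and $(i',j')$ are equidistributed on the strict partitions of $n$.
\end{theorem}

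This theorem contains the new little G\"ollnitz identities of Savage and Sills \cite{SS}. It can be read off from Boulet's four-variable product \cite{Boulet}, which also records the alternating sum of the parts. Fu and Zeng \cite{FZ} extended that product to their $k$-strict partitions. Mogielnicki, Ono, Voss and Zhang \cite{MOVZ} proved Theorem~\ref{thmBU} by a bijection. Wang and Zhang \cite{WZ} matched $i$, $j$, the alternating sum, the number of parts and the lecture hall length of a strict partition with five statistics of partitions into odd parts.

Both pairs in Theorem~\ref{thmBU} live on the same set, so one can ask for their joint distribution. The works above do not address this question. We split the odd parts into four classes. Let $i_1$ and $i_3$ count the odd-indexed parts congruent to $1$ and $3$ modulo $4$, and let $j_1$ and $j_3$ do the same for the even-indexed parts. Thus
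\[
(i,j)=(i_1+i_3,\ j_1+j_3),\qquad (i',j')=(i_1+j_1,\ i_3+j_3).
\]
We also put
\[
s(\pi):=\sum_{h\text{ odd}}\left\lceil\frac{\pi_h}{4}\right\rceil,\qquad
t(\pi):=\sum_{h\text{ even}}\left\lfloor\frac{\pi_h+1}{4}\right\rfloor.
\]

\begin{theorem}\label{thmSym} Let $p(i_1,i_3,j_1,j_3,s,t,n)$ be the number of strict partitions of $n$ with the indicated values of these six statistics. Then
\[
p(i_1,i_3,j_1,j_3,s,t,n)=p(i_1,j_1,i_3,j_3,s,t,n).
\]
In particular, $(i,j,i',j')$ and $(i',j',i,j)$ are equidistributed on the strict partitions of $n$.
\end{theorem}

Theorem~\ref{thmBU} says only that two marginals of this symmetric distribution agree. We prove Theorem~\ref{thmSym} with an involution $\iota$. Table~\ref{table1} shows it on the ten strict partitions of $14$ with $i=j=1$, the example used in \cite{BU}.

\begin{table}[htb]\caption{The involution $\iota$ for $n=14$ and $i=j=1$}\label{table1}
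\[
\begin{array}{lc|c|lc}
\pi&(i_1,i_3,j_1,j_3)&(s,t)&\iota(\pi)&(i_1,i_3,j_1,j_3)\\ \hline
(13,1)&(1,0,1,0)&(4,0)&(11,2,1)&(1,1,0,0)\\
(11,3)&(0,1,0,1)&(3,1)&(8,3,2,1)&(0,0,1,1)\\
(10,3,1)&(1,0,0,1)&(4,1)&(9,3,2)&(1,0,0,1)\\
(9,5)&(1,0,1,0)&(3,1)&(7,6,1)&(1,1,0,0)\\
(9,3,2)&(1,0,0,1)&(4,1)&(10,3,1)&(1,0,0,1)\\
(8,5,1)&(1,0,1,0)&(3,1)&(5,4,3,2)&(1,1,0,0)\\
(7,5,2)&(0,1,1,0)&(3,1)&(6,4,3,1)&(0,1,1,0)\\
(7,4,2,1)&(0,1,1,0)&(3,1)&(7,4,2,1)&(0,1,1,0)\\
(6,5,3)&(0,1,1,0)&(3,1)&(6,5,3)&(0,1,1,0)\\
(6,4,3,1)&(0,1,1,0)&(3,1)&(7,5,2)&(0,1,1,0)
\end{array}
\]
\end{table}

It is natural to ask what else can be added to Theorem~\ref{thmBU}. A \emph{cost function} is a function $w(h,x)$ of integers $h\geq1$ and $x\geq 0$, with values in $\RR^d$, such that $w(h,0)=0$. It defines the \emph{additive statistic}
\[
S_w(\pi):=\sum_{h\geq1}w(h,\pi_h).
\]
Vector values allow us to treat several statistics at once. We call $w$ and $S_w$ \emph{regular} if, for each fixed $x$, the function $h\mapsto w(h,x)$ is a quasi-polynomial. Its period and degree may vary with $x$, and the dependence on $x$ is unrestricted. The statistics in Theorem~\ref{thmSym} are regular. So are the number of parts, the number of parts with index in a given residue class and size in a given set, and
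\[
\gamma(\pi):=\pi_1-\pi_2+\pi_3-\cdots,\qquad
\gamma'(\pi):=\sum_{\pi_h>0}(\text{largest power of $2$ dividing }\pi_h).
\]

\begin{theorem}\label{thmClass2} Let $S$ and $S'$ be regular additive statistics. The triples $(i,j,S)$ and $(i',j',S')$ are equidistributed on the strict partitions of $n$ for every $n$ if and only if, for some linear map $F$, one of the following holds:
\begin{enumerate}[\upshape(I)]
\item $S=F(i_1,i_3,j_1,j_3,s,t,n)$ and $S'=F(i_1,j_1,i_3,j_3,s,t,n)$;
\item $S=F(i,j,\gamma,n)$ and $S'=F(i',j',\gamma',n)$.
\end{enumerate}
\end{theorem}

Case (II) is Boulet's product combined with Glaisher's bijection. So no further regular additive statistic can be added to Theorem~\ref{thmSym}, and that theorem accounts for every such refinement that Boulet's product misses. Both $S$ and $S'$ are required to be additive here. The refinement in \cite{WZ} uses non-additive statistics and is of a different kind.

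Section~\ref{section2} constructs the involution for an arbitrary modulus $r$. Section~\ref{section3} gives the corresponding transformation formula and derives from it products of Boulet, of Fu and Zeng, and of Xiong and Keith. In Sections~\ref{section4} and~\ref{section5} we prove Theorem~\ref{thmClass2}, again for every $r$. Section~\ref{section6} lists what we leave open.

\section{An involution for every modulus}\label{section2}

Let $\PP$ be the set of partitions in which no odd part is repeated. For $r\geq1$, let $\DD_r$ consist of those members of $\PP$ in which each even part occurs fewer than $r$ times. Thus $\DD_2$ is the set of strict partitions. We write $\PP(n)$ and $\DD_r(n)$ for the partitions of $n$ in these sets.

The \emph{$2$-modular diagram} of $\pi\in\PP$ has $\lceil\pi_h/2\rceil$ boxes in row $h$. Each box contains a $2$, except that the last box of an odd part contains a $1$. Since odd parts are distinct, each $1$ lies in a corner. The column sums therefore form a partition $\pi^*\in\PP$, whose diagram is the transpose of that of $\pi$; see Table~\ref{table2}. The map $\pi\mapsto\pi^*$ is an involution of $\PP(n)$, and
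\begin{equation}\label{corner}
\pi_h=2c-1\quad\Longleftrightarrow\quad \pi^*_c=2h-1.
\end{equation}
This classical map is the first step of the bijections in \cite{CGJL} and \cite{MOVZ}, and the latter uses \eqref{corner} to turn indices into residues. It does not preserve strictness.

\begin{table}[htb]\caption{The $2$-modular diagrams of $(9,5)$ and $(9,5)^*=(4,4,3,2,1)$}\label{table2}
\[
\begin{array}{ccccc}2&2&2&2&1\\2&2&1\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{cc}2&2\\2&2\\2&1\\2\\1\end{array}
\]
\end{table}

For a partition $\nu$, let $\nu^{[r]}$ contain $r$ copies of $2c$ for each part $c$ of $\nu$, and let $\cup$ denote the union of multisets of parts. Every $\pi\in\PP$ can be written uniquely as
\begin{equation}\label{rows}
\pi=\lambda\cup\nu^{[r]},\qquad \lambda\in\DD_r.
\end{equation}
For $r=2$ this is the extraction of repeated parts used in \cite{Boulet,BU,FZ}.

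Now fix $r\geq2$, and read the subscripts $\alpha$, $\beta$ modulo $r$. If the odd parts of $\pi\in\PP$ are $\pi_{h_l}=2c_l-1$ with $h_1<\dots<h_k$, the \emph{word} of $\pi$ is
\[
(h_1,c_1)(h_2,c_2)\cdots(h_k,c_k),
\]
with all entries reduced modulo $r$. Its \emph{transpose} is $(c_k,h_k)\cdots(c_1,h_1)$. Let $M_{\alpha\beta}(\pi)$ be the number of letters $(\alpha,\beta)$ in the word. Let $N_{\alpha\beta}(\pi)$ be the number of boxes of the diagram whose row is congruent to $\alpha$ and whose column is congruent to $\beta$. We call an $r\times r$ matrix $z$ \emph{balanced} if $\sum_\beta z_{\alpha\beta}=\sum_\beta z_{\beta\alpha}$ for every $\alpha$.

\begin{theorem}\label{thmInv} Let $r\geq2$ and $n\geq0$. There is an involution $\iota$ of $\DD_r(n)$ such that the word of $\iota(\pi)$ is the transpose of the word of $\pi$, and
\begin{equation}\label{balanced}
\sum_{\alpha,\beta}z_{\alpha\beta}N_{\alpha\beta}(\pi)=\sum_{\alpha,\beta}z_{\alpha\beta}N_{\beta\alpha}(\iota(\pi))
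\end{equation}
for every balanced matrix $z$. In particular, $\iota$ exchanges $M_{\alpha\beta}$ with $M_{\beta\alpha}$ and preserves each $N_{\alpha\alpha}$.
\end{theorem}

The proof alternates two involutions, in the manner of Garsia and Milne \cite{GM} and Gordon \cite{Gordon}.

\begin{proof} For $\pi\in\PP$, let $I(\pi)$ be the pair formed by the word of $\pi$ and the linear function $z\mapsto\sum z_{\alpha\beta}N_{\alpha\beta}(\pi)$ on balanced matrices. Let $I(\pi)^T$ be obtained by transposing the word and replacing $z$ by its transpose. Applying $T$ twice changes nothing. We need $I(\iota(\pi))=I(\pi)^T$, and by \eqref{corner} we have $I(\pi^*)=I(\pi)^T$.

Inserting $r$ copies of $2c$ into a partition shifts each index by $0$ or $r$. So it keeps the word, and it adds
\[
z\mapsto\sum_{\beta=1}^{c}\sum_{\alpha=1}^r z_{\alpha\beta}
\]
to the linear function. This increment does not depend on the partition. As $z$ is balanced, it is also unchanged when $z$ is transposed.

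Suppose that $\iota$ has been constructed for all sizes less than $n$. Using \eqref{rows}, define an involution $\tau$ of $\PP(n)$ by
\[
\tau(\lambda\cup\nu^{[r]}):=\begin{cases}\iota(\lambda)\cup\nu^{[r]}&\text{if }\nu\neq\emptyset,\\ \lambda&\text{if }\nu=\emptyset.\end{cases}
\]
It fixes $\DD_r(n)$ pointwise. By the previous paragraph, $I(\tau(\pi))=I(\pi)^T$ for $\pi\notin\DD_r(n)$.

The map $\varphi(\pi):=\tau(\pi^*)$ permutes the finite set $\PP(n)$. For $\pi\in\DD_r(n)$, let $l\geq1$ be least with $\varphi^l(\pi)\in\DD_r(n)$, and put $\iota(\pi):=\varphi^l(\pi)$. On the way from $\pi$ to $\iota(\pi)$ we conjugate $l$ times, and we apply $\tau$ outside $\DD_r(n)$ exactly $l-1$ times. Since $2l-1$ is odd, $I(\iota(\pi))=I(\pi)^T$.

Finally, $\varphi=\tau\varphi^{-1}\tau$, so $\varphi^a(\iota(\pi))=\tau(\varphi^{l-a}(\pi))$. This lies outside $\DD_r(n)$ for $0<a<l$ and equals $\pi$ for $a=l$. Hence $\iota(\iota(\pi))=\pi$.
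\end{proof}

For example, let $r=2$. We have $\iota((3,2,1))=(3,2,1)^*=(5,1)$, and the first line of Table~\ref{table1} comes from
\[
(13,1)\overset{*}{\longmapsto}(3,2,2,2,2,2,1)\overset{\tau}{\longmapsto}(5,2,2,2,2,1)\overset{*}{\longmapsto}(11,2,1).
\]
When $r=2$,
\[
(i_1,i_3,j_1,j_3,s,t)=(M_{11},M_{12},M_{21},M_{22},N_{11},N_{22}),
\]
so Theorem~\ref{thmInv} proves Theorem~\ref{thmSym}.

For general $r$, put $k_\alpha:=\sum_\beta M_{\alpha\beta}$ and $k'_\alpha:=\sum_\beta M_{\beta\alpha}$. Thus $k_\alpha$ counts the odd parts with index congruent to $\alpha$ modulo $r$, and $k'_\alpha$ counts the parts congruent to $2\alpha-1$ modulo $2r$. Write $\mathbf{k}=(k_1,\dots,k_r)$ and $\mathbf{k}'=(k'_1,\dots,k'_r)$.

\begin{corollary}\label{corMod} The pairs $(\mathbf{k},\mathbf{k}')$ and $(\mathbf{k}',\mathbf{k})$ are equidistributed on $\DD_r(n)$.
\end{corollary}

\section{Partitions with doubly periodic weights}\label{section3}

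Let $r$ and $r'$ be positive integers, and let $x_{\alpha\beta}$, $y_{\alpha\beta}$ be variables, with $\alpha$ read modulo $r$ and $\beta$ modulo $r'$. Give the box in row $h$ and column $c$ of a $2$-modular diagram the weight $x_{hc}$ if it contains a $2$, and $y_{hc}$ if it contains a $1$. Let $\omega_\pi(x,y)$ be the product of the weights of all boxes, and put
\[
\Psi_{r,r'}(x,y):=\sum_{\pi\in\DD_r}\omega_\pi(x,y).
\]

\begin{theorem}\label{thmTrans} Let $X_c=\prod_{\alpha=1}^r\prod_{\beta=1}^c x_{\alpha\beta}$ and $X'_c=\prod_{\alpha=1}^c\prod_{\beta=1}^{r'}x_{\alpha\beta}$. Then
\[
\frac{\Psi_{r,r'}(x,y)}{\prod_{c\geq1}(1-X_c)}=\frac{\Psi_{r',r}(x^T,y^T)}{\prod_{c\geq1}(1-X'_c)}.
\]
\end{theorem}

\begin{proof} Inserting $r$ copies of $2c$ multiplies $\omega_\pi(x,y)$ by $X_c$. By \eqref{rows}, the left-hand side is $\sum_{\pi\in\PP}\omega_\pi(x,y)$. Likewise, the right-hand side is $\sum_{\pi\in\PP}\omega_\pi(x^T,y^T)$. These agree because $\omega_\pi(x,y)=\omega_{\pi^*}(x^T,y^T)$.
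\end{proof}

For $r=r'=2$ both sums run over strict partitions. With $(a;Q)_\infty=\prod_{l\geq0}(1-aQ^l)$ and $Q=x_{11}x_{12}x_{21}x_{22}$, we get the eight-variable identity
\[
\frac{\Psi_{2,2}(x,y)}{(x_{11}x_{21};Q)_\infty}=\frac{\Psi_{2,2}(x^T,y^T)}{(x_{11}x_{12};Q)_\infty}.
\]

For $r'=1$ we drop the second subscript. The set $\DD_1$ consists of the partitions into distinct odd parts, and $X_c=X'_{rc}$. Hence
\begin{equation}\label{product}
\Psi_{r,1}(x,y)=\prod_{c\geq1}(1+x_1\cdots x_{c-1}y_c)\prod_{c\geq1,\ r\nmid c}\frac{1}{1-x_1\cdots x_c}.
\end{equation}
With $r=2$ and $(x_1,x_2,y_1,y_2)=(ab,cd,a,c)$, this is Boulet's formula for strict partitions \cite[Corollary~2]{Boulet}. Taking instead $x_1=a_1\cdots a_k$ and $y_1=\sum_{l=1}^{k-1}a_1\cdots a_l$, and the same expressions in $b_1,\dots,b_k$ for $x_2$ and $y_2$, gives the product of Fu and Zeng \cite{FZ} for distinct $k$-strict partitions. The case $y=0$, with $r$ arbitrary, is equivalent to the theorem of Xiong and Keith \cite{XK}.

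Formula \eqref{product} gives a second way to refine the equidistribution of $\mathbf k$ and $\mathbf k'$. Let $r\geq2$, and let $\sigma_\alpha(\pi)$ be the sum of the parts with index congruent to $\alpha$ modulo $r$. If $2r\nmid m$, let $g_\alpha(m)$ be the sum of the entries in the columns congruent to $\alpha$ of the one-row diagram of $m$. Extend the definition by $g_\alpha(0)=0$ and by $g_\alpha(rm)=rg_\alpha(m)$ for even $m$. Put $\sigma'_\alpha(\pi):=\sum_h g_\alpha(\pi_h)$.

\begin{corollary}\label{corBoulet} The tuples $(\mathbf k,\sigma_1,\dots,\sigma_r)$ and $(\mathbf k',\sigma'_1,\dots,\sigma'_r)$ are equidistributed on $\DD_r(n)$.
\end{corollary}

\begin{proof} Set $x_\alpha=q_\alpha^2$ and $y_\alpha=t_\alpha q_\alpha$. The left-hand side of \eqref{product} is then the generating function of the first tuple. Let $U_c=\prod_\alpha q_\alpha^{g_\alpha(2c)}$. We have $U_c=x_1\cdots x_c$ for $r\nmid c$, and $U_{rc}=U_c^r$. So, as in Glaisher's theorem, the second product in \eqref{product} equals $\prod_{c\geq1}(1+U_c+\dots+U_c^{r-1})$. The right-hand side is therefore the generating function of the second tuple. Both $\sum\sigma_\alpha$ and $\sum\sigma'_\alpha$ equal the size of the partition.
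\end{proof}

\section{Additive refinements and their totals}\label{section4}

From now on $r\geq2$ is fixed. A cost function $w$ is determined by the values of $S_w$ on strict partitions, as one sees by deleting a last part.

\begin{theorem}\label{thmClass} Let $w$ and $w'$ be regular cost functions. The pairs $(\mathbf k,S_w)$ and $(\mathbf k',S_{w'})$ are equidistributed on $\DD_r(n)$ for every $n$ if and only if one of the following holds, with coefficients in $\RR^d$:
\begin{enumerate}[\upshape(I)]
\item $S_w=\sum(a_{\alpha\beta}M_{\alpha\beta}+z_{\alpha\beta}N_{\alpha\beta})$ and $S_{w'}=\sum(a_{\alpha\beta}M_{\beta\alpha}+z_{\alpha\beta}N_{\beta\alpha})$, where $z$ is balanced;
\item $S_w=\sum(a_\alpha k_\alpha+z_\alpha\sigma_\alpha)$ and $S_{w'}=\sum(a_\alpha k'_\alpha+z_\alpha\sigma'_\alpha)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thmClass2} is the case $r=2$. Indeed, $z$ is then balanced exactly when $z_{12}=z_{21}$, and we have $N_{12}+N_{21}=(n+i+j)/2-s-t$, $\sigma_1-\sigma_2=\gamma$ and $\sigma'_1-\sigma'_2=\gamma'$.

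The cost functions in (I) and (II) have period $r$ in $h$, so they are regular. They give equidistributions by Theorem~\ref{thmInv} and Corollary~\ref{corBoulet}. For the converse, this section uses only the totals of the two statistics. Their full distributions enter in Section~\ref{section5}.

We first conjugate one side. For $\epsilon\in\{1,2\}$, say that a box in row $h$ and column $c$ with entry $\epsilon$ costs $w(h,2c-2+\epsilon)-w(h,2c-2)$. Then $S_w$ is the sum of the costs of all boxes. Define the cost function $w^*$ by
\begin{equation}\label{wstar}
w^*(h,2c-2+\epsilon)-w^*(h,2c-2)=w(c,2h-2+\epsilon)-w(c,2h-2),
\end{equation}
so that $S_{w^*}(\pi)=S_w(\pi^*)$ on $\PP$. Throughout we write
\[
u:=w',\qquad v:=w^*.
\]
Let $\CC_r:=\{\pi^*:\pi\in\DD_r\}$. Counting the columns of each height that contain no $1$, we see that $\pi\in\PP$ lies in $\CC_r$ exactly when
\begin{equation}\label{gap}
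\lfloor\pi_h/2\rfloor-\lceil\pi_{h+1}/2\rceil<r\qquad\text{for all }h.
\end{equation}
The conjugate form of \eqref{rows} says that every $\pi\in\PP$ is uniquely a termwise sum
\begin{equation}\label{columns}
\pi=\lambda+2r\nu,\qquad\lambda\in\CC_r,\quad\nu\text{ a partition}.
\end{equation}

Call a finite set $H=\{H_1>H_2>\cdots\}$ of positive integers \emph{flush} if $c-r\in H$ whenever $c\in H$ and $c>r$. Let $\mu_H$ be the partition with parts $2H_l-1$. Each value of $\mathbf k'$ is taken by exactly one such $\mu_H$. For $e\geq0$, put
\[
\PP(H,e):=\{\pi\in\PP:\ \mathbf k'(\pi)=\mathbf k'(\mu_H),\ |\pi|=|\mu_H|+2e\},
\]
and let $\DD(H,e)$ and $\CC(H,e)$ be the intersections of this set with $\DD_r$ and $\CC_r$. All three sets are empty for $e<0$.

The odd parts of $\pi\in\PP(H,e)$ arise from those of $\mu_H$ by adding non-negative multiples of $2r$. So the $l$th largest odd part is at least $2H_l-1$. Also, the even parts have sum at most $2e$, with equality only if the odd parts are those of $\mu_H$. Both \eqref{rows} and \eqref{columns} preserve $\mathbf k'$, and the value of $e$ for $\lambda$ is $e-r|\nu|$. In particular, $\DD(H,0)=\CC(H,0)=\{\mu_H\}$.

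Since $\mathbf k(\pi)=\mathbf k'(\pi^*)$, the equidistribution in Theorem~\ref{thmClass} says that $S_u$ on $\DD(H,e)$ is distributed like $S_v$ on $\CC(H,e)$. It implies the linear condition
\begin{equation}\label{totals}
\sum_{\pi\in\DD(H,e)}S_u(\pi)=\sum_{\pi\in\CC(H,e)}S_v(\pi)\qquad\text{for all flush $H$ and all $e$.}
\end{equation}
We shall show that a regular solution of \eqref{totals} is determined by $2r^2$ values.

\begin{proposition}\label{propUnique} Let $w$ and $w'$ be regular and satisfy \eqref{totals}. Suppose that
\begin{equation}\label{normal}
v(h,x)=0\qquad\text{for }1\leq h\leq r\text{ and }x\in\{1,2,\dots,2r-1,2r+1\}.
\end{equation}
Then $w=w'=0$.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{lemOdd} Let $f$ be any cost function such that $S_f(\mu_H)=0$ for every flush $H$. Then $f(h,x)=0$ for all $h$ and all odd $x$.
\end{lemma}

\begin{proof} For $1\leq k\leq L\leq rk$, consider the set with elements
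\[
H_l=\max\big(L-r(l-1),\ k+1-l\big),\qquad 1\leq l\leq k.
\]
It consists of a progression with difference $r$ followed, after a gap of at most $r$, by an interval ending at $1$. Either piece may be empty, and the least element is at most $r$. So the set is flush, and $G(k,L):=\sum_{l}f(l,2H_l-1)=0$.

Given $h\geq2$ and $c\geq1$, take $k=c+h-1$ and $L=c+r(h-1)$, so that $k<L<rk$. The two arguments of the maximum are equal only for $l=h$. Hence all other rows cancel in
\begin{align*}
0&=G(k,L)+G(k+1,L+1)-G(k+1,L)-G(k,L+1)\\
&=f(h,2c-1)-f(h,2c+1).
\end{align*}
Thus $f(h,x)=f(h,1)$ for odd $x$ and $h\geq2$. It follows that $0=G(h,h)-G(h-1,h)=f(h,1)$ for $h\geq2$. Finally, $0=G(c,c)=f(1,2c-1)$.
\end{proof}

By Lemma~\ref{lemOdd}, the case $e=0$ of \eqref{totals} gives
\begin{equation}\label{oddEqual}
u(h,x)=v(h,x)\qquad\text{for all odd }x.
\end{equation}
For a flush set $H$, let $p_c:=1+\#\{l:H_l>c\}$. This is the index of the part $2c$ in $\mu_H\cup(2c)$. Put $\delta_e(h):=u(h,2e)-v(h,2e)$ and
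\[
\Gamma(H,e):=\sum_{\nu\neq\emptyset}\ \sum_{\lambda\in\CC(H,e-r|\nu|)}\big(S_v(\lambda+2r\nu)-S_v(\lambda)\big).
\]
For a given $m\geq1$ we also put
\begin{align*}
A(h)&:=v(h,2m)+v(h+1,2m)+\dots+v(h+r-1,2m),\\
B(h)&:=v(h+r,2m-1)-v(h,2m-1),\\
C(c)&:=v(m,2c+2r-1)-v(m,2c-1).
\end{align*}

\begin{lemma}\label{lemBasic} Assume \eqref{totals}, and let $1\leq e\leq rm$. Suppose that, for all $h$, we have $v(h,x)=0$ when $x\leq 2m-2$, and $u(h,x)=v(h,x)$ when $x<2e$. Then for every flush $H$,
\begin{equation}\label{basic}
\delta_e(p_e)+\Gamma(H,e)=\chi(e=rm)\big(A(p_m)+\chi(m\in H)B(p_m)\big).
\end{equation}
Suppose also that $H_1\geq e$, and that $v(h,x)=0$ when $h<m$ and $x$ is odd. Then $\Gamma(H,e)=0$ if $e<rm$, and $\Gamma(H,e)=C(H_m)$ if $e=rm$.
\end{lemma}

\begin{proof} We sum $S_v$ over $\PP(H,e)$ in two ways. Let $R$ be the right-hand side of \eqref{basic}.

First use \eqref{rows}. If all parts of $\nu$ are less than $m$, then passing from $\lambda$ to $\lambda\cup\nu^{[r]}$ inserts or moves only parts of size at most $2m-2$. This does not change $S_v$. Otherwise $e=rm$, $\nu=(m)$ and $\lambda=\mu_H$, and $S_v$ increases by $R$. Among all the partitions $\lambda$ that occur, only $\mu_H\cup(2e)$ has an even part of size at least $2e$. So the sum equals
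\[
R-\delta_e(p_e)+\sum_\nu\ \sum_{\lambda\in\DD(H,e-r|\nu|)}S_u(\lambda).
\]
By \eqref{columns}, it also equals
\[
\Gamma(H,e)+\sum_\nu\ \sum_{\lambda\in\CC(H,e-r|\nu|)}S_v(\lambda).
\]
The two double sums agree by \eqref{totals}. This proves \eqref{basic}.

For the second assertion, take a term of $\Gamma(H,e)$ in which $\nu$ has $l$ parts. Then $rl\leq e\leq H_1$. As $H$ is flush, it has at least $l$ elements, and $H_l\geq H_1-r(l-1)>e-rl$. The even parts of $\lambda$ are at most $2(e-rl)$, so the first $l$ parts of $\lambda$ are odd. The term therefore vanishes if $l<m$. If $l\geq m$, then $e=rm$, $\nu=(1^m)$ and $\lambda=\mu_H$, and the term is $C(H_m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propUnique}] We prove the following statements by induction on $m\geq1$:
\begin{enumerate}[(a)]
\item $v(h,x)=0$ for all $h$ and all $x\leq2m-2$;
\item $v(h,x)=0$ for all $h<m$ and all odd $x$;
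\item $u(h,x)=v(h,x)$ for all $h$ and all $x\leq2r(m-1)$.
\end{enumerate}
They are trivial for $m=1$, and together they give $u=v=0$. Assume them for $m$.

\smallskip\noindent\emph{Step 1.} For $e=r(m-1)+1,\dots,rm-1$ in turn, apply Lemma~\ref{lemBasic} with $H=\{1,\dots,e+h-1\}$. Here $p_e=h$, so $\delta_e(h)=0$. With \eqref{oddEqual}, this gives $u(h,x)=v(h,x)$ for all $x<2rm$. Write $\delta=\delta_{rm}$. The lemma now gives
\begin{equation}\label{stable}
\delta(p_{rm})+C(H_m)=A(p_m)+\chi(m\in H)B(p_m)\qquad\text{whenever }H_1\geq rm.
\end{equation}

\smallskip\noindent\emph{Step 2.} The functions $A$ and $B$ are quasi-polynomials, because $v$ may be replaced by $u$ in their definitions. So is $C$: by \eqref{wstar}, it is a fixed linear combination of values $w(c+l,x)$ with $0\leq l\leq r$ and $2m-2\leq x\leq 2m$. A quasi-polynomial that is eventually constant is constant.

For $0\leq a<b\leq a+2$ and $k>a$, let $H(a,b;k)$ be the set of $k$ elements consisting of $1,\dots,a$ and $b,b+r,b+2r,\dots$. It is flush. We use \eqref{stable} three times.
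\begin{itemize}
\item For $a\geq rm$, the sets $H(a,a+1;a+m)$ and $H(a,a+2;a+m)$ both contain $m$ and have the same $p_m$ and $p_{rm}$. Hence $C(a+1)=C(a+2)$, and $C$ is constant.
\item For $k\geq rm$, the sets $\{1,\dots,k\}$ and $H(rm-1,rm+1;k)$ both contain $m$ and have $p_m=k-m+1$. Their values of $p_{rm}$ are $k-rm+1$ and $k-rm+2$. Hence $\delta(h)$ is the same for all $h\geq1$, and then $A+B=\delta+C$.
\item For large $k$, the set $H(m-1,m+1;k)$ omits $m$ and has $p_m=k-m+2$. Hence $A=\delta+C$.
\end{itemize}
So $B=0$, and $A$, $C$, $\delta$ are constants with $A=\delta+C$. In particular, $v(h,2m-1)$ and $v(h,2m)$ have period $r$ in $h$.

\smallskip\noindent\emph{Step 3.} We have $v(h,2m-1)=0$ for $h\leq r$, by \eqref{normal} if $m\leq r$ and by (b) if $m>r$. By periodicity this holds for all $h$. Next, $v(m,x)=0$ for $x=1,3,\dots,2r+1$. This follows from \eqref{normal} if $m\leq r$, and from (a) and the vanishing of $v(h,2m-1)$ if $m>r$. Hence $C=C(1)=0$, and $v(m,x)=0$ for all odd $x$. Now $\delta=A$, so \eqref{basic} becomes
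\begin{equation}\label{GammaZero}
\Gamma(H,e)=0\qquad\text{for all flush $H$ and }1\leq e\leq rm.
\end{equation}

\smallskip\noindent\emph{Step 4.} We claim that $v(h,2m)=0$ for $h\leq r$. For $m<r$ this is part of \eqref{normal}. Let $m\geq r$, and suppose that the claim fails. Put
\[
e:=\min\{c+r(h-1):\ v(h,2c)\neq0\}.
\]
Then $e\leq m+r(r-1)\leq rm$. By (a), a pair attaining the minimum has $c\geq m\geq r$, and so $rh\leq e$. Thus one of the values
\[
\xi_h:=v\big(h,\,2e-2r(h-1)\big),\qquad 1\leq h\leq e/r,
\]
is non-zero. Fix any $h$ in this range. We compute $\Gamma(H,e)$ for $H=\{1,\dots,k\}$, where $k=e-1-(r-1)h$. Note that $0\leq k\leq e-r$.

Take a term $(\lambda,\nu)$ and a row $l$ with $\nu_l>0$. Then $l\leq m$, so by (b) and Step~3 this row contributes nothing if $\lambda_l$ is odd. Let $\lambda_l=2c$ with $c\geq0$. Since $\nu_l+l-1\leq l\nu_l\leq|\nu|$, we have
\[
c+r(l-1)<c+r\nu_l+r(l-1)\leq c+r|\nu|\leq e.
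\]
By the choice of $e$, we get $v(l,2c)=0$, and $v(l,2c+2r\nu_l)=0$ unless the last two inequalities are equalities. In that case the row contributes $\xi_l$, we have $\lambda=\mu_H\cup(2c)$ with $c=e-r|\nu|$, and there are two possibilities.
\begin{itemize}
\item $l=1$ and $\nu$ has one part. By \eqref{gap}, the conditions $\lambda_1=2c$ and $\lambda\in\CC_r$ mean $k\leq c<k+r$. As $k\leq e-r$, exactly one positive $\nu_1$ satisfies this.
\item $l\geq2$ and $\nu=(1^l)$, so $c=e-rl$. If $c>0$, then $\lambda_l=2c$ means $k-c=l-1$, that is, $l=h$. If $c=0$, it means $k\leq l-1$, that is, $h\geq l=e/r$, and again $l=h$. When $l=h\geq 2$, the partition $\lambda$ does satisfy \eqref{gap}.
\end{itemize}
Therefore $\Gamma(H,e)$ equals $\xi_1$ for $h=1$, and $\xi_1+\xi_h$ for $h\geq2$. By \eqref{GammaZero} every $\xi_h$ is zero. This contradiction proves the claim.

By periodicity, $v(h,2m)=0$ for all $h$. Hence $\delta=A=0$, and (a), (b) and (c) hold for $m+1$.
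\end{proof}

\section{The two maximal refinements}\label{section5}

We now finish the proof of Theorem~\ref{thmClass}. Let $(w,w')$ be a regular pair for which the equidistribution holds.

We first show that $(w,w')$ is the sum of a pair of type (I) and a pair of type (II). There is a unique cost function $v_0$ that agrees with $v$ at the $2r^2$ points in \eqref{normal} and satisfies
\begin{equation}\label{periodic}
v_0(h+r,x)=v_0(h,x),\qquad v_0(h,x+2r)=v_0(h,x)+v_0(h,2r).
\end{equation}
For $v_0$, the cost of a box depends only on its entry and on its row and column modulo $r$. So $w_0:=v_0^*$ satisfies
\begin{equation}\label{w0}
S_{w_0}=\sum_{\alpha,\beta}(a_{\alpha\beta}M_{\alpha\beta}+z_{\alpha\beta}N_{\alpha\beta})
\end{equation}
for some matrices $a$ and $z$. Put $\zeta_\alpha:=\frac1r\sum_\beta(z_{\alpha\beta}-z_{\beta\alpha})$. Since $\sum\zeta_\alpha=0$, the matrix $(z_{\alpha\beta}-\zeta_\alpha)$ is balanced. Moreover,
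\begin{equation}\label{rowCount}
\sum_\beta N_{\alpha\beta}=\frac{\sigma_\alpha+k_\alpha}{2}.
\end{equation}
So $w_0$ is the first member of a pair $(w_0,w_0')$ that is a sum of pairs of the two types. This pair satisfies \eqref{totals}, by linearity. Proposition~\ref{propUnique}, applied to the difference, gives $(w,w')=(w_0,w'_0)$.

In particular $v=v_0$. For a pair of type (I) we have $w'=w^*$. For a pair of type (II), both $w'$ and $w^*$ are independent of $h$, and they agree when $2r\nmid x$. Hence $\delta_e=u(h,2e)-v(h,2e)$ is independent of $h$, and it vanishes unless $r\mid e$.

If $z$ is balanced, then $\zeta=0$ and we are in case (I). Suppose that it is not. Put
\[
Y_c:=\sum_{h=1}^r v(h,2c)=\sum_{\alpha=1}^c\sum_{\beta=1}^r z_{\alpha\beta},\qquad
Z_c:=\sum_{h=1}^c v(h,2r)=\sum_{\alpha=1}^c\sum_{\beta=1}^r z_{\beta\alpha},
\]
and let $m$ be least with $Y_m\neq Z_m$.

We work with power series in $q$ over the group ring $\mathbb Z[\RR^d]$, which is an integral domain. We write its basis elements as $X^y$ for $y\in\RR^d$. Fix a flush set $H$, and for $f\in\{u,v\}$ put
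\[
D_f:=\sum_{e\geq0}q^e\sum_{\pi\in\DD(H,e)}X^{S_f(\pi)}.
\]
By hypothesis, $D_u$ is also the generating function of $S_v$ on the sets $\CC(H,e)$. By \eqref{periodic}, each part $c$ of $\nu$ in \eqref{rows} adds $Y_c$ to $S_v$, and each column of height $c$ of $\nu$ in \eqref{columns} adds $Z_c$. Therefore
\[
\frac{D_v}{\prod_{c\geq1}(1-X^{Y_c}q^{rc})}=\frac{D_u}{\prod_{c\geq1}(1-X^{Z_c}q^{rc})},
\]
and so
\begin{equation}\label{congruence}
D_u-D_v\equiv(X^{Y_m}-X^{Z_m})\,q^{rm}D_v\pmod{q^{rm+r}}.
\end{equation}
If $e$ is least with $\delta_e\neq0$, the lowest term on the left is
\[
X^{S_v(\mu_H\cup(2e))}(X^{\delta_e}-1)\,q^e.
\]
Comparing it with the lowest term on the right gives $e=rm$ and $\delta_{rm}=Y_m-Z_m$.

Now let $0\leq e<r$. The members of $\DD(H,e)$ are the partitions $\mu_H\cup2\rho$ with $|\rho|=e$. The members of $\DD(H,rm+e)$ on which $S_u\neq S_v$ are obtained from these by inserting one part $2rm$. Compare the coefficients of $q^{rm+e}$ in \eqref{congruence}, cancel $X^{\delta_{rm}}-1$, and add up the exponents on each side. We obtain
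\begin{equation}\label{insertion}
\sum_{|\rho|=e}\Big(S_v\big(\mu_H\cup2\rho\cup(2rm)\big)-S_v(\mu_H\cup2\rho)-Z_m\Big)=0.
\end{equation}

Put $\Delta(h,x):=v(h+1,x)-v(h,x)$ and $f(h,x):=\Delta(h,\min(x,2rm))$. For any partition $\pi$, telescoping over the rows above the inserted part gives
\[
S_v(\pi\cup(2rm))-S_v(\pi)=v(1,2rm)+S_f(\pi).
\]
With $e=0$ and $H=\emptyset$, equation \eqref{insertion} gives $v(1,2rm)=Z_m$. Hence \eqref{insertion} reads
\begin{equation}\label{final}
\sum_{|\rho|=e}S_f(\mu_H\cup2\rho)=0,\qquad 0\leq e<r.
\end{equation}
By the case $e=0$ and Lemma~\ref{lemOdd}, $f(h,x)=0$ for all odd $x$. Taking $x<2r$ gives $\Delta(h,x)=0$ for odd $x<2r$. Taking $x>2rm$ gives $m\Delta(h,2r)=\Delta(h,2rm)=0$. Next, use \eqref{final} for $e=1,\dots,r-1$ in turn, with $H=\{1,\dots,e+h-1\}$. Each time only $\rho=(e)$ can contribute, and we get $\Delta(h,2e)=0$.

By \eqref{periodic}, $\Delta$ vanishes identically, so $v$ does not depend on $h$. Equivalently, $a_{\alpha\beta}$ and $z_{\alpha\beta}$ in \eqref{w0} do not depend on $\beta$. By \eqref{rowCount}, there is then a pair $(w,w'')$ of type (II). Proposition~\ref{propUnique}, applied to $(0,w'-w'')$, gives $w'=w''$. This completes the proof of Theorem~\ref{thmClass}, and with it that of Theorem~\ref{thmClass2}.\qed

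\section{Outlook}\label{section6}

The involution $\iota$ is defined by recursion on $n$, and we have no polynomial bound for the number of steps it takes. A direct description of an involution with the properties in Theorem~\ref{thmInv} would be welcome, even for $r=2$.

Regularity cannot simply be omitted from Theorem~\ref{thmClass}. For fixed $h\leq r$, the statistic $\chi(\pi_h\geq2h-1)$ is additive but not regular. It equals $\chi(N_{hh}>0)$, so $\iota$ preserves it. This example is a non-linear function of the statistics in (I). We do not know whether every additive refinement is a function of the statistics in (I) or of those in (II).

\end{document}
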